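\documentclass[11pt]{article}
\usepackage[a4paper,scale=0.8]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newcommand{\K}{\mathrm{K}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\CutP}{\mathrm{CUT}^\square}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{When triangular elimination preserves facets\\ of the cut polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Triangular elimination turns a valid inequality for the cut polytope of a graph $G$ into one for a graph $G'$, in which some edges of $G$ are replaced by paths of length two and further edges may be present. Avis, Imai and Ito gave sufficient conditions for it to map facets to facets, and asked for conditions on $G$ and $G'$ that are also necessary. We prove that a weaker condition, stated in terms of cliques of $G$, is sufficient, even for paths of any length. It follows that a subdivision of a non-triangle facet of a complete graph is a facet of a host graph exactly when its paths are chordless. When the connectivity of $G$ exceeds an absolute constant, we show that the clique condition is also necessary for a class of eliminations that includes all those with pairwise nonadjacent new nodes. For unrestricted eliminations, deciding whether facets are preserved is shown to be coNP-hard. The last two results rest on a construction of facets with prescribed roots.
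\end{abstract}

\section{Introduction}

\paragraph*{Facets of the cut polytope of a graph.}
The cut polytope $\CutP(G)$ is the convex hull of the incidence vectors of the cuts of a graph $G$. Its facets serve as cutting planes for MAX-CUT, and for certain complete multipartite graphs they are the tight Bell inequalities of quantum information theory \cite{DL,AIIS}. Most known facets were found for complete graphs. For other graphs the basic results are due to Barahona and Mahjoub \cite{BM}. They proved that a cycle inequality induces a facet exactly when its cycle is chordless, and that facets survive the subdivision of an edge when nothing else is added to the graph. De~Simone \cite{DS} studied zero-lifting for general graphs. Chimani, Juhnke-Kubitzke, Nover and R\"omer \cite{CJNR} described the facets for graphs with no $\K_{3,3}$ minor.

\paragraph*{Triangular elimination.}
Avis, Imai, Ito and Sasaki \cite{AIIS} introduced triangular elimination to derive Bell inequalities from facets of $\CutP(\K_n)$. Avis, Imai and Ito \cite{AII} extended it to all graphs. Each edge $e$ in a set $F$ is replaced by a path through a new node $w_e$, and a triangle inequality is added to cancel the variable $x_e$. The resulting graph $G'$ may have further edges, and the difficulty is to tell which of them are harmless.

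The main theorem of \cite{AII}, Theorem~4, shows that facets whose support is not too small are preserved if each $w_e$ is adjacent only to the ends of $e$ and to their common neighbours in $G$. This forces the new nodes to be pairwise nonadjacent. Theorem~5 of \cite{AII} allows some edges between new nodes. It requires that $G=\K_n$, that $F$ be the edge set of a union of disjoint cliques, and that new nodes from the same clique be nonadjacent. That paper ends by asking for necessary and sufficient conditions on $G$ and $G'$. We are not aware of later progress on this question.

\paragraph*{Our results.}
Label each old node by itself and each new node by the two ends of the edge it subdivides. We prove that facets with at least four nodes in their support are preserved if, for every further edge of $G'$, the labels of its ends together form a clique of $G$ (Theorem~\ref{thm:clique}). This extends both theorems of \cite{AII}, and it holds for paths of any length. For $G=\K_n$ the condition is automatic. We deduce that the chordless cycle criterion of Barahona and Mahjoub has an exact analogue for every non-triangle facet of a complete graph (Theorem~\ref{thm:complete}).

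We then prove a converse. If $G$ is $k_0$-connected, where $k_0$ is an absolute constant, the clique condition is necessary for all eliminations that we call closed (Theorem~\ref{thm:converse}). These include every elimination with pairwise nonadjacent new nodes and every elimination of a triangle-free graph. For eliminations that need not be closed, we give an exact local criterion under further hypotheses on $G$ (Theorem~\ref{thm:local}).

Finally, we show that the question of \cite{AII} in its full generality is coNP-hard, even for highly connected graphs (Theorem~\ref{thm:hard}). Thus facet preserving pairs $(G,G')$ cannot be characterized by a condition with polynomial-time checkable certificates unless $\mathrm{NP}=\mathrm{coNP}$.

\paragraph*{Organization of the paper.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:general} proves the sufficient condition, and Section~\ref{sec:complete} applies it to complete graphs. Section~\ref{sec:necessary} treats necessity and Section~\ref{sec:hard} treats complexity. Section~\ref{sec:conclusion} lists what remains open.

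\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. We write $\N_G(v)$ for the neighbourhood of $v$ and $G[U]$ for the subgraph induced by $U$. The graph $G\vee\K_N$ is obtained from $G$ by adding $N$ nodes adjacent to all other nodes.

\subsection{Inequalities as quadratic functions}

We encode a cut of $G=(V,E)$ by a point $s\in\{\pm1\}^V$, so that $x_{uv}=(1-s_us_v)/2$. Let $Q(G)$ be the space of functions of $s$ with basis $1$ and $s_us_v$ $(uv\in E)$. We write $Q(V)$ when $G$ is the complete graph on $V$. The coefficient of $s_us_v$ in $f$ is $f_{uv}$. The edges with nonzero coefficient, together with their ends, form the \emph{support graph} $G(f)$. A \emph{linear form on} $B\subseteq V$ is a function $\sum_{v\in B}\lambda_vs_v$.

An inequality $a^{\mathrm T}x\le a_0$ is represented by $f=a_0-a^{\mathrm T}x\in Q(G)$. It is \emph{valid} if $f\ge0$. Its \emph{roots} are the points at which $f=0$, and they form the set $R(f)$. We call $f$ a \emph{facet of $G$} if it induces a facet of $\CutP(G)$. Since $\CutP(G)$ is full-dimensional, a nonzero valid $f$ is a facet exactly when every member of $Q(G)$ that vanishes on $R(f)$ is a multiple of $f$. We use three consequences freely.
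\begin{itemize}
\item A facet of $G$ is a facet of every subgraph of $G$ that contains its support graph.
\item If a facet is a sum of valid members of $Q(G)$, each summand is a multiple of it.
\item The constant term of a facet is its mean value, and so is positive.
\end{itemize}

A cycle inequality is a facet if and only if its cycle is chordless, and a bound $x_e\ge0$ or $x_e\le1$ is a facet if and only if $e$ lies in no triangle. A graph with no $\K_5$ minor has no other facets \cite{BM}. We call a facet \emph{proper} if its support graph has at least four nodes. The improper facets are thus the triangle inequalities and the bounds on edges in no triangle.

A set $Z\subseteq\{\pm1\}^V$ \emph{spans} $G$ if no nonzero member of $Q(G)$ and no nonzero linear form on $V$ vanishes on $Z$.

\subsection{Products that vanish on a facet}

The following lemma is a variant of Lemma~5 and Proposition~6 of \cite{AII}.

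\begin{lemma}\label{lem:product}
Let $f$ be a proper facet of $G$.
\begin{enumerate}[(i)]
\item Let $uv\in E$ and $\eta=\pm1$, and let $\lambda$ be a linear form on $\{u,v\}\cup(\N_G(u)\cap\N_G(v))$. If $(s_u+\eta s_v)\lambda$ vanishes on $R(f)$, then $\lambda$ is a multiple of $s_u-\eta s_v$.
\item For any node $u$, no nonzero linear form on $\{u\}\cup\N_G(u)$ vanishes on $R(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The product equals $(s_u+\eta s_v)(\kappa s_u+\sum_l\lambda_ls_l)$, where $\kappa=\lambda_u+\eta\lambda_v$ and $l$ runs over the common neighbours. It lies in $Q(G)$. If it is nonzero, we may scale $\lambda$ so that it equals $f$. Validity then gives $\kappa\ge\sum_l|\lambda_l|$, and
\[
f=\sum_l|\lambda_l|\,(s_u+\eta s_v)\bigl(s_u+\operatorname{sgn}(\lambda_l)s_l\bigr)+\Bigl(\kappa-\sum_l|\lambda_l|\Bigr)(1+\eta s_us_v).
\]
Each summand is valid and involves at most three nodes, which is impossible for a proper facet. Hence $\kappa$ and all $\lambda_l$ are zero.

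(ii) If $\lambda$ were such a form, $f$ would be a multiple of $s_u\lambda$. In the same way, $f$ would then be a nonnegative combination of $1$ and functions $1\pm s_us_l$.
\end{proof}

\section{Triangular elimination for general graphs}\label{sec:general}

\subsection{Definition and validity}

We allow longer paths than \cite{AII}. They will be needed for the converse, even in the case of triangular elimination.

\begin{definition}[Elimination for graphs]
Let $G=(V,E)$ and $F\subseteq E$. A graph $G'=(V\cup W,E')$, with $W$ disjoint from $V$, is an \emph{elimination} of $G$ if it contains $E\setminus F$ and, for each $e\in F$, a chordless path $P_e$ between the ends of $e$, where the interiors of these paths are nonempty and partition $W$. Here chordless includes the requirement $e\notin E'$. All other edges of $G'$ are \emph{extra}. The \emph{label} of $v\in V$ is $L(v)=\{v\}$, and the label $L(w)$ of an interior node of $P_e$ is the set of ends of $e$. The elimination is \emph{triangular} if each $P_e$ has just one interior node $w_e$.
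\end{definition}

Fix signs $\eps_e=\pm1$ for $e\in F$. If $P_e$ has nodes $u=p_0,p_1,\dots,p_{k+1}=v$, put $t_l=s_{p_l}$ for $l\le k$ and $t_{k+1}=-\eps_es_v$. Define
\[
C_e=\sum_{l=0}^k(1-t_lt_{l+1})-(1-t_0t_{k+1}),\qquad
m_e=\frac{s_u-\eps_es_v}2,\qquad d_e=\frac{s_u+\eps_es_v}2 .
\]
The function $C_e$ is a cycle inequality, and its coefficient on $e$ is $-\eps_e$. It vanishes exactly when the sequence $t_0,\dots,t_{k+1}$ changes sign at most once, that is, when
\begin{equation}\label{eq:param}
t_l=m_e+z_ld_e\quad\text{for some signs}\quad 1=z_0\ge z_1\ge\dots\ge z_{k+1}=-1 .
\end{equation}
Note that $m_ed_e=0$ and $m_e^2+d_e^2=1$. For an interior node $w$ of $P_e$ we also write $m_w=m_e$ and $d_w=d_e$.

\begin{definition}[Elimination for inequalities]
Given $f\in Q(G)$, choose the signs so that $\eps_ef_e\ge0$. The \emph{elimination} of $f$ is
\begin{equation}\label{eq:elim}
f'=f+\sum_{e\in F}|f_e|\,C_e\in Q(G').
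\end{equation}
We call $G'$ \emph{facet preserving} if $f'$ is a facet of $G'$ for every proper facet $f$ of $G$.
\end{definition}

If $f$ is valid, so is $f'$. In the triangular case, \eqref{eq:elim} is the operation of \cite{AII}. The other choices of triangle inequalities allowed there only change the signs of some variables $s_{w_e}$, which does not affect being a facet.

\begin{remark}
Improper facets are settled by \cite{BM}. A triangle inequality becomes a cycle inequality. A bound on an edge outside $F$ is unchanged. A bound on an edge $e\in F$ becomes a sum of bounds along $P_e$, which is never a facet.
\end{remark}

\subsection{Facets and the clique condition}

We say that $G'$ satisfies the \emph{clique condition} if $L(a)\cup L(b)$ is a clique of $G$ for every extra edge $ab$. In particular, no extra edge then lies inside $V$.

\begin{theorem}\label{thm:clique}
Every elimination that satisfies the clique condition is facet preserving.
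\end{theorem}

For proper facets, Theorem~4 of \cite{AII} is the case in which the elimination is triangular and $W$ is independent. (That theorem tacitly excludes extra edges inside $V$, as it must, since such an edge could be a chord of a cycle.)

In place of a lifting lemma, we use equations that every function vanishing on $R(f')$ must satisfy.

\begin{definition}[System]
A \emph{system} for $G'$ consists of signs $\eps_e$ $(e\in F)$, a linear form $\ell_w$ on $L(w)\cup(\N_{G'}(w)\cap V)$ for each $w\in W$, and numbers $c_{ww'}=c_{w'w}$ $(w,w'\in W)$ that are zero unless $ww'$ is an extra edge. Its \emph{zero set} consists of the points $s\in\{\pm1\}^V$ such that, for all $w,w'\in W$,
\begin{align}
c_{ww'}\,d_wd_{w'}&=0,\label{eq:E1}\\
d_w\Bigl(\ell_w+\sum_{w''\in W}c_{ww''}m_{w''}\Bigr)&=0.\label{eq:E2}
\end{align}
The system is \emph{trivial} if $c=0$ and each $\ell_w$ is a multiple of $m_w$.
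\end{definition}

\begin{lemma}\label{lem:system}
Let $f$ be a facet of $G$, let $\eps$ be the signs used in \eqref{eq:elim}, and suppose that no extra edge lies inside $V$. Then $f'$ is a facet of $G'$ if either of the following holds.
\begin{enumerate}[(i)]
\item Every system with signs $\eps$ whose zero set contains $R(f)$ is trivial.
\item For each $w\in W$, if $\lambda$ is a linear form on the union of the labels of $w$ and its neighbours, and $d_w\lambda$ vanishes on $R(f)$, then $\lambda$ is a multiple of $m_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition (ii) implies (i). Indeed, if $c_{ww'}\ne0$, then \eqref{eq:E1} makes $d_{w'}$ a multiple of $m_w$, which is impossible because $L(w)\ne L(w')$. So $c=0$, and \eqref{eq:E2} makes each $\ell_w$ a multiple of $m_w$.

Assume (i), and let $g\in Q(G')$ vanish on $R(f')$. Write the terms of $g$ on $P_e$ as $\sum_{l=0}^k\alpha_lt_lt_{l+1}$. Define a system by $c_{ww'}=g_{ww'}$ on extra edges and
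\[
\ell_w=(\alpha_{l-1}-\alpha_l)\,d_w+\sum_{v\in V\setminus L(w)}g_{wv}s_v\qquad\text{for the node $w=p_l$ of $P_e$.}
\]
Fix a root of $f$ and extend it along every path according to \eqref{eq:param}, writing $z_w$ for the sign at $w$. Each such extension is a root of $f'$, and it satisfies
\[
t_lt_{l+1}=1+(z_{l+1}-z_l)\,d_e^2 .
\]
Thus $g$ becomes a polynomial in the $z_w$ that is affine in the variables of each single path. Its coefficients at $z_wz_{w'}$ and at $z_w$ are the left sides of \eqref{eq:E1} and \eqref{eq:E2}. On a path with $k$ interior nodes, the $k+1$ admissible sign vectors are affinely independent. Hence all these coefficients vanish, and by (i) the system is trivial.

It follows that $g$ has no term on an extra edge, and that the numbers $\alpha_l$ on $P_e$ have a common value $\alpha_e$. So $g+\sum_e\alpha_eC_e$ lies in $Q(G)$. It vanishes on $R(f)$ and therefore equals $\mu f$ for some $\mu$. Comparing coefficients on $e\in F$ gives $\alpha_e=-\mu|f_e|$. Hence $g=\mu f'$.
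\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
Let $L(w)=\{u,v\}$. By the clique condition, the labels of the neighbours of $w$ contain only $u$, $v$ and common neighbours of $u$ and $v$. So Lemma~\ref{lem:product}(i) gives condition (ii) of Lemma~\ref{lem:system}.
\end{proof}

\section{Elimination from $\K_n$}\label{sec:complete}

Every elimination of $\K_n$ satisfies the clique condition, so the restrictions on $F$ and $W$ in Theorem~5 of \cite{AII} can all be dropped. More generally, we have an exact criterion in an arbitrary host graph.

\begin{theorem}\label{thm:complete}
Let $f$ be a facet of $\K_n$, $n\ge5$, other than a triangle inequality. Let $H$ be any graph containing a subdivision of $G(f)$, in which each edge $e$ of a set $F$ is replaced by a path $P_e$ of length at least two. Then the function $f'$ in \eqref{eq:elim} is a facet of $H$ if and only if every $P_e$ is chordless in $H$.
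\end{theorem}

\begin{proof}
Suppose that the paths are chordless, and let $X$ be the set of nodes of $H$ that are interior to none of them. The facet $f$ is proper. By the zero-lifting theorem \cite[Theorem~26.5.1]{DL}, a facet of a complete graph on at least three nodes is a facet of every larger complete graph. So $f$ is a facet of the complete graph on $X$. Adding to $H$ all missing edges inside $X$, except those of $F$, gives an elimination of this complete graph. By Theorem~\ref{thm:clique}, $f'$ is a facet of the enlarged graph, and hence of $H$.

Conversely, let $p_ip_j$ with $i<j$ be a chord of $P_e$. The function $\sum_{l=i}^{j-1}(1-t_lt_{l+1})-(1-t_it_j)$ lies in $Q(H)$ and vanishes wherever $C_e$ does. It has a term on the chord, whereas $f'$ has none. So $f'$ is not a facet.
\end{proof}

\begin{example}
Take the pentagonal facet $x_{12}+x_{34}+x_{35}+x_{45}-\sum_{u\le2<v}x_{uv}\le0$ of $\K_5$. Eliminating the edges $12$ and $13$ with new nodes $6$ and $7$ gives
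\[
x_{34}+x_{35}+x_{45}-x_{14}-x_{15}-x_{23}-x_{24}-x_{25}+x_{16}-x_{26}-x_{17}-x_{37}\le0 .
\]
This is a facet of $\K_7$ with the edges $12$ and $13$ removed. Neither theorem of \cite{AII} applies, because $6$ and $7$ are adjacent and $\{12,13\}$ is not the edge set of a union of disjoint cliques.
\end{example}

\section{Necessary conditions}\label{sec:necessary}

\subsection{Closed eliminations and obstructions}

\begin{definition}[Closed elimination]
A triangular elimination is \emph{closed} if, whenever $w_ew_{e'}\in E'$ and an end $p$ of $e'$ forms a triangle with $e$ in $G$, we also have $w_ep\in E'$.
\end{definition}

This holds if $W$ is independent, if $G$ is triangle-free, or if each $w_e$ is adjacent to all common neighbours of the ends of $e$.

\begin{theorem}\label{thm:converse}
There is an absolute constant $k_0$ such that a closed triangular elimination of a $k_0$-connected graph is facet preserving if and only if it satisfies the clique condition.
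\end{theorem}

In particular, for a $k_0$-connected $G$ and any $F$, the triangular elimination with all the extra edges permitted by the clique condition is facet preserving, and no further edge can be added to it without losing this property. Some connectivity is needed: $\K_5$ minus an edge is $3$-connected and has no proper facet.

Eliminations that are not closed call for a finer notion.

\begin{definition}[Obstruction]
A node $w\in W$ \emph{occurs} in a system if $\ell_w\ne0$ or some $c_{ww'}\ne0$. An \emph{obstruction on} $U\subseteq V$ is a nontrivial system such that
\begin{enumerate}[(i)]
\item for each $w$ that occurs, $L(w)\subseteq U$ and $\ell_w$ is a linear form on $U$;
\item the zero set, regarded as a subset of $\{\pm1\}^U$, spans $G[U]$.
\end{enumerate}
\end{definition}

This definition refers only to the two graphs and not to any facet.

\begin{theorem}\label{thm:local}
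For each $n$ there is a number $k(n)$ with the following property. Let $G'$ be a triangular elimination of a $k(n)$-connected graph $G$, and let $U$ be the union of the labels of the ends of the extra edges. Suppose that $|U|\le n$ and that $U\subseteq\{o\}\cup\N_G(o)$ for some node $o$. Then the following are equivalent.
\begin{enumerate}[(a)]
\item $f'$ is a facet of $G'$ for every proper facet $f$ of $G$ with $f\notin Q(G[U])$.
\item No extra edge lies inside $V$, and there is no obstruction on $U$.
\end{enumerate}
\end{theorem}

The node $o$ exists, for instance, in the suspension graphs that arise for Bell inequalities. To prove the two theorems we must turn an obstruction into a facet of $G$.

\subsection{Facets with prescribed roots}

We say that $Z\subseteq\{\pm1\}^U$ is \emph{given by $\nu$ patterns} if there are $T_i\subseteq U$ and $\tau_i\in\{\pm1\}^{T_i}$, $1\le i\le\nu$, such that $Z$ consists of the points $s$ with $s|_{T_i}\ne\pm\tau_i$ for all $i$. Any set with $Z=-Z$, such as the zero set of a system, is given by at most $2^{|U|}$ patterns.

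\begin{proposition}\label{prop:realize}
There is an increasing polynomial $\pi$ with the following property. Let $G$ be a graph, $U$ a set of its nodes and $G_0=G[U]=(U,E_0)$. Let $Z\subseteq\{\pm1\}^U$ span $G_0$ and be given by $\nu$ patterns, and let $\eps\in\{\pm1\}^{E_0}$. Suppose that, for some $N\ge\pi(|U|+\nu)$, the graph $G$ contains a subdivision of $G_0\vee\K_N$ in which $G_0$ is left intact. Then $G$ has a proper facet $f\notin Q(G_0)$ such that
\begin{enumerate}[(i)]
\item $\eps_ef_e>0$ for all $e\in E_0$;
\item every root of $f$ restricts to a point of $Z$;
\item every member of $Q(U)$ agrees on $R(f)$ with a member of $Q(G(f))$.
\end{enumerate}
\end{proposition}

The proof uses a quadratic form that is determined by its minimal vectors in a lattice coset. These vectors form a half-cube between two cross-polytopes. The configuration comes from the extreme Delaunay polytopes of Dutour \cite{Du}; see also Grishukhin \cite{Gr}. We verify the properties we need directly. We then replace integer variables by sums of signs, as is customary for hypermetric inequalities \cite[Chapter~28]{DL}.

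\begin{lemma}\label{lem:form}
Let $r\ge6$ be even. For $y=(y_0,\dots,y_r)$ put
\[
\zeta=\frac{y_0}2,\qquad \xi_j=y_j+\zeta\ \ (1\le j<r),\qquad \xi_r=2y_r+2\zeta-\sum_{j=1}^{r-1}\xi_j,\qquad
A(y)=\sum_{j=1}^r\xi_j^2+(r-4)\zeta^2 .
\]
Let $\Lambda$ be the set of integer vectors $y$ with $y_0,y_r$ even and all other entries odd. Then $A$ is positive definite and $A\ge r$ on $\Lambda$. The set $Y=\{y\in\Lambda\mid A(y)=r\}$ satisfies $Y=-Y$ and spans $\mathbb R^{r+1}$. Its points have $|y_j|\le3$ for $j<r$ and $|y_r|\le r$. Every quadratic form that is constant on $Y$ is a multiple of $A$.
\end{lemma}

\begin{proof}
The linear map $y\mapsto(\xi,\zeta)$ is invertible. It carries $\Lambda$ onto the set of integer vectors with $\xi_j\equiv\zeta+1\pmod2$ for all $j$ and $\sum_j\xi_j\equiv2\zeta\pmod4$. If $\zeta$ is even, all $\xi_j$ are odd, so $A\ge r+(r-4)\zeta^2$. If $\zeta$ is odd, $\xi$ is a nonzero even vector, so $A\ge4+(r-4)\zeta^2$. Hence $A\ge r$, and equality holds at exactly the following points:
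\begin{itemize}
\item the points $(\xi,0)$ with $\xi\in\{\pm1\}^r$ and $\prod_j\xi_j=(-1)^{r/2}$, which form a half-cube;
\item the points $(\pm2\mathbf e_j,\pm1)$, with independent signs, where $\mathbf e_j$ is a unit vector.
\end{itemize}
This gives the symmetry, the spanning property and the bounds.

Let a quadratic form be constant on these points. The second family shows that it has no terms $\xi_j\zeta$, and that all $\xi_j^2$ have the same coefficient. Since $r>4$, the functions $1$ and $\xi_i\xi_j$ $(i<j)$ are pairwise orthogonal on the half-cube, so it has no terms $\xi_i\xi_j$. Comparing the two families now determines the coefficient of $\zeta^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:realize}]
\emph{Construction.} Choose a maximal set $D$ of nonedges of $G_0$ such that $Z$ spans $G_0+D$. By maximality, every member of $Q(U)$ agrees on $Z$ with a member of $Q(G_0+D)$.

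Consider the \emph{pattern forms} $6\sum_{v\in T_i}\tau_i(v)s_v$, and one form $s_u+\mu_{uv}s_v$ for each pair $\{u,v\}\subseteq U$. The integers $\mu_{uv}$ are chosen below. Let $\beta_1,\dots,\beta_{r-1}$ list these forms, their negatives, and as few zero forms as are needed to make $r$ even and at least $6$. Put $\beta_0=\beta_r=0$, and put $\beta_e=s_u+s_v$ for $e=uv\in D$.

For each index $j\in\{0,\dots,r\}\cup D$, take a \emph{block} $B_j$ of new nodes and set
\[
y_j=\beta_j+\sum_{h\in B_j}s_h .
\]
If $\pm\beta_j$ is the pattern form of $\tau_i$, let $|B_j|=6|T_i|-5$, which makes $y_j$ odd. Otherwise let $|B_j|$ be the least integer at least $\max|\beta_j|+r+4$ that makes $y_j$ even for $j\in\{0,r\}$ and odd for the other $j$. Define the valid functions
\[
\Phi_0=A(y_0,\dots,y_r)-r,\qquad \Phi_e=2(y_e^2-1)\ \ (e\in D),\qquad \phi=\Phi_0+\sum_{e\in D}\Phi_e .
\]

Since $\sum_{j=1}^{r-1}\beta_j=0$, we have $A(\beta_0,\dots,\beta_r)=\sum_{j=1}^{r-1}\beta_j^2$. Extend each $\tau_i$ by zero. For $u,v\in U$, the coefficient $\phi_{uv}$ is then $4\mu_{uv}+144\sum_i\tau_i(u)\tau_i(v)$, plus $4$ if $uv\in D$. Choose $\mu_{uv}$ so that $\phi_{uv}=4\eps_{uv}$ for $uv\in E_0$ and $\phi_{uv}=0$ for the other pairs. Then $|\mu_{uv}|\le36\nu+1$. So the total size of the blocks is bounded by a polynomial in $|U|+\nu$, which we take as $\pi$.

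Let $X$ consist of $U$, the blocks, and an arbitrary set $I$ of further nodes. Put $y_j=s_j$ for $j\in I$, and let $Y^*=Y\times\{\pm1\}^{D\cup I}$. A point $s\in\{\pm1\}^X$ is a root of $\phi$ exactly when $y(s)\in Y^*$. If $s|_{T_i}=\pm\tau_i$, the corresponding $y_j$ has $|y_j|\ge5$, so $s$ is not a root. On the other hand, for $\sigma\in Z$ and $y\in Y^*$ we have $|y_j-\beta_j(\sigma)|\le|B_j|-4$ for every block. For a pattern block this follows from $|\beta_j(\sigma)|\le6(|T_i|-2)$ and $|y_j|\le3$. Therefore the pairs $(s|_U,y(s))$ given by the roots fill out exactly $Z\times Y^*$, and every root has at least two entries of each sign in each block.

\medskip\noindent
\emph{The functions that vanish on the roots.} We claim that every $g\in Q(X)$ vanishing on $R(\phi)$ has the form
\begin{equation}\label{eq:ann}
g=\gamma_0\Phi_0+\sum_{e\in D}\gamma_e\Phi_e+q,\qquad\text{where $q\in Q(U)$ vanishes on $Z$.}
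\end{equation}

Let $h,h'$ be distinct nodes of one block. Permuting the entries of a block preserves $R(\phi)$. Hence $\lambda=\sum_{v\ne h,h'}(g_{hv}-g_{h'v})s_v$ vanishes at all roots with $s_h\ne s_{h'}$. Any two other nodes that share a block take opposite values at one of these roots. Exchanging their values shows that they have equal coefficients in $\lambda$. So on these roots $\lambda$ is a linear form in $(s|_U,y)$, and this form vanishes on $Z\times Y^*$. Since $Y^*=-Y^*$, and both $Z$ and $Y^*$ span their spaces linearly, $\lambda=0$.

Thus $g$ is invariant under permutations of each block, and we can write
\[
g=A'(y)+A''(y,s|_U)+q'(s|_U),
\]
where $A'$ is a quadratic form, $A''$ is bilinear and $q'\in Q(U)$. Replacing $y$ by $-y$ shows that $A''$ vanishes on $Y^*\times Z$, so $A''=0$. Hence $A'$ is constant on $Y^*$. Changing the sign of one coordinate $y_j$ with $j\in D\cup I$ shows that $A'$ has no mixed term containing $y_j$. By Lemma~\ref{lem:form}, $A'$ is a combination of $A$ and the squares $y_j^2$ $(j\in D\cup I)$. As $y_j^2=1$ for $j\in I$, this proves \eqref{eq:ann}.

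\medskip\noindent
\emph{Two consequences.} Let $\hat G$ be the graph on $X$ consisting of $G_0$ and all pairs not contained in $U$. First, $\phi$ is a facet of $\hat G$. Indeed, let $g\in Q(\hat G)$ vanish on $R(\phi)$. After subtracting a multiple of $\phi$, we may assume $\gamma_0=0$ in \eqref{eq:ann}. Then $q\in Q(G_0+D)$, so $q=0$. For $e\in D$ we get $4\gamma_e=g_e=0$, and so $g=0$.

Second, let $h\in X\setminus U$ and $u\in X\setminus\{h\}$, and let $\lambda$ be a linear form on $X$. We show that
\begin{equation}\label{eq:regular}
\text{if $(s_h\pm s_u)\lambda$ vanishes on $R(\phi)$, then $\lambda$ is a multiple of $s_h\mp s_u$.}
\end{equation}
Write the product as in \eqref{eq:ann}. Each block contains a pair avoiding $h$ and $u$, and the product has no term on such a pair. But $\Phi_0$ has a nonzero term on every pair in $B_0$, and $\Phi_e$ has one on every pair in $B_e$. So all the $\gamma$'s are zero, and the product does not involve $s_h$. This gives \eqref{eq:regular}.

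\medskip\noindent
\emph{Passing to $G$.} Identify the nodes of the blocks with branch nodes of the given subdivision outside $U$, and keep only the paths between nodes of $U$ and of the blocks. Shorten each path, within its own node set, until it is a single edge or is chordless. Let $F_1$ be the set of edges that remain subdivided. Let $X$ be the set of nodes of $G$ that are interior to none of the resulting paths.

Adding to $G$ all missing edges of $\hat G-F_1$ gives an elimination of $\hat G$ with no extra edge inside $X$. Every edge of $F_1$ has an end outside $U$. So \eqref{eq:regular} and Lemma~\ref{lem:system}(ii) show that $f=\phi'$ is a facet of this graph. Since $f\in Q(G)$, it is a facet of $G$. Its support graph contains the nodes of $B_0$, so $f$ is proper and $f\notin Q(G_0)$.

Properties (i) and (ii) are inherited from $\phi$. For (iii), start with a member of $Q(G_0+D)$. For each $e\in D$, use $\Phi_e=0$ to replace the term on $e$ by terms on edges meeting $B_e$. These edges lie in the support of $\phi$. Then use $C_e=0$ to replace each term on an edge $e\in F_1$ by terms on $P_e$.
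\end{proof}

\subsection{From obstructions to facets}

\begin{proposition}\label{prop:fail}
Let $G'$ be a triangular elimination of $G$, and let $U\subseteq V$. Suppose that either an extra edge lies inside $U$, in which case put $Z=\{\pm1\}^U$, or there is an obstruction on $U$ with zero set $Z$. If $G$ contains the subdivision required by Proposition~\ref{prop:realize} for $U$ and $Z$, then $G$ has a proper facet $f\notin Q(G[U])$ such that $f'$ is not a facet of $G'$.
\end{proposition}

\begin{proof}
Take $f$ from Proposition~\ref{prop:realize}, with signs that agree on $F$ with those of the obstruction, if there is one. For an extra edge $uv$ inside $U$, put $\psi=\rho=s_us_v$. For an obstruction, put
\[
\psi=\sum_ws_w\ell_w+\sum_{\{w,w'\}}c_{ww'}s_ws_{w'},\qquad
\rho=\sum_wm_w\ell_w+\sum_{\{w,w'\}}c_{ww'}m_wm_{w'} .
\]
At a root of $f'$, each node $w$ that occurs has $s_w=m_w\pm d_w$, by property (i). Property (ii) and equations \eqref{eq:E1} and \eqref{eq:E2} then give $\psi=\rho$ on $R(f')$.

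In both cases $\rho\in Q(U)$. By property (iii), $\rho$ agrees on $R(f)$ with some $q\in Q(G(f))$. Let
\[
g=\psi-q-\sum_{e\in F}\eps_eq_eC_e .
\]
The terms on $F$ cancel, so $g\in Q(G')$. Since $q_e\ne0$ implies $f_e\ne0$, the function $g$ vanishes on $R(f')$.

For $e=uv$ we have $C_e=1-\eps_es_us_v-2m_es_{w_e}$. So $f'$ has no term on an extra edge, and the linear form that multiplies $s_w$ in $f'$ is a multiple of $m_w$ for every $w\in W$. The function $g$ lacks one of these properties. Hence it is not a multiple of $f'$.
\end{proof}

Thomas and Wollan \cite{TW} proved that every $10k$-connected graph is $k$-linked: any $k$ disjoint pairs of nodes can be joined by disjoint paths. It follows that in a $5n^2$-connected graph, any $n$ nodes are the branch nodes of a subdivision of $\K_n$. To see this, choose $n-1$ neighbours of each of the $n$ nodes, all distinct and outside the given set. Then delete the $n$ nodes and link the chosen neighbours in pairs. So the subdivision in Proposition~\ref{prop:realize} exists whenever $G$ is $5(|U|+N)^2$-connected.

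\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Sufficiency is Theorem~\ref{thm:clique}. Let $ab$ be an extra edge such that $U=L(a)\cup L(b)$ is not a clique. Since $|U|\le4$, Proposition~\ref{prop:fail} applies once the connectivity exceeds an absolute constant. It settles the case $|U|=2$, in which $a,b\in V$. In the other cases we construct an obstruction on $U$, with one exception treated directly. All signs are $-1$, and all unspecified $\ell_w$ and $c_{ww'}$ are zero. Thus $d_{uv}\ne0$ means $x_{uv}=1$, and $m_{uv}=s_u=s_v$ when $x_{uv}=0$.

Let $|U|=3$. We may name its nodes $1,2,3$ so that $13\notin E$, $a=w_{12}$, and $b$ is either $3$ or $w_{23}$. If $b=3$, take $\ell_a=s_3-s_2$. If $b=w_{23}$, take $c_{ab}=1$ and $\ell_a=\ell_b=-s_2$. In both cases the zero set is given by $x_{12}x_{23}=0$. It spans the path $123$, and hence it spans $G[U]$.

Let $|U|=4$. If $G[U]$ is a $4$-cycle, a cycle inequality on it is a proper facet. Its elimination is a cycle inequality whose cycle has the chord $ab$, and so is not a facet.

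Otherwise, exchanging $a$ and $b$ if necessary, we may name the nodes so that $a=w_{12}$, $b=w_{34}$, and the set of edges between $\{1,2\}$ and $\{3,4\}$ is one of
\[
\emptyset,\qquad\{23\},\qquad\{23,13\},\qquad\{23,13,24\}.
\]
Take $c_{ab}=1$. Let $\ell_a=-s_3$ if $13\in E$, and $\ell_a=-s_2$ if not. Let $\ell_b=-s_2$ if $24\in E$, and $\ell_b=-s_3$ if not. These forms are permitted because $G'$ is closed. The zero set $Z$ is given by
\[
x_{12}x_{34}=0,\qquad x_{12}x_{23}=0\ \text{ if }13\notin E,\qquad x_{23}x_{34}=0\ \text{ if }24\notin E .
\]
So $(x_{12},x_{23},x_{34})$ takes on $Z$ the values $000$, $100$, $010$ and $001$. It also takes the value $110$ if $13\in E$, and the value $011$ if $24\in E$. The first four values already give four linearly independent points $s$. Every member of $Q(G[U])$ is a combination of $1,x_{12},x_{23},x_{34}$, of $x_{12}x_{23}$ if $13\in E$, and of $x_{23}x_{34}$ if $24\in E$. Evaluating at the listed values in order shows that only the zero combination vanishes on $Z$. Hence $Z$ spans $G[U]$.
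\end{proof}

\begin{remark}
In this proof $|U|\le4$ and $\nu\le4$, and the blocks have fewer than $2500$ nodes in total. So $k_0=10^8$ is admissible. We have not tried to optimize it.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
For large enough $k(n)$, Proposition~\ref{prop:fail} shows that (a) implies (b). Assume (b), let $f$ be as in (a), and consider a system whose zero set contains $R(f)$. If $w$ is on no extra edge, then $\ell_w$ is a multiple of $m_w$ by Lemma~\ref{lem:product}(i), and we may replace it by zero. The system now involves only nodes of $U$.

A member of $Q(G[U])$ vanishing on the zero set is a multiple of $f$, and hence is zero. A linear form on $U$ vanishing on the zero set is zero by Lemma~\ref{lem:product}(ii), applied at $o$. So the zero set spans $G[U]$. As there is no obstruction, the system is trivial, and Lemma~\ref{lem:system} applies.
\end{proof}

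\section{Complexity of the general problem}\label{sec:hard}

\begin{theorem}\label{thm:hard}
For every fixed $k$, it is coNP-hard to decide whether a given triangular elimination of a $k$-connected graph $G$ is facet preserving. This remains true if every edge of $G$ lies in a triangle, so that the proper facets are exactly the non-triangle facets.
\end{theorem}

The reduction follows the pattern of the hardness proof for paths avoiding forbidden pairs \cite{GMO}.

\begin{proof}
Let $\varphi$ be a 3-CNF formula with $M$ clauses. Two occurrences of literals \emph{conflict} if they are in the same clause or are complementary. Thus $\varphi$ is satisfiable if and only if one occurrence can be chosen from each clause so that no two conflict.

\medskip\noindent
\emph{Construction.} Take disjoint ordered triples of nodes $J_0,\dots,J_M$, and two further nodes $u_\kappa,v_\kappa$ for each conflicting pair $\kappa$. For an occurrence in clause $j$, list $J_{j-1}$, then $u_\kappa,v_\kappa$ for each pair $\kappa$ containing the occurrence, and then $J_j$. Insert two new \emph{private} nodes between every two consecutive items, counting a triple as one item. We call the resulting sequence of nodes a \emph{strand}.

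Let $H$ be the graph that joins nodes at distance one or two in some strand. Every edge of $H$ has a private end or lies in a triple. Hence nodes at distance three in a strand are nonadjacent. Let $G=H\vee\K_N$, where $N$ is the least integer at least $\max\{k,2,\pi(3|V(H)|)\}$. Then $G$ is $k$-connected, and each of its edges lies in a triangle.

Let $F$ be the set of pairs at distance two in a strand. Each $e\in F$ has a unique \emph{middle} node, which forms a triangle with $e$. Write $w_j$ for the new node of the member of $F$ inside $J_j$. The extra edges of $G'$ are the following:
\begin{itemize}
\item the edge $w_{p_0p_2}w_{p_1p_3}$, for any four consecutive nodes $p_0,p_1,p_2,p_3$ of a strand;
\item the edges joining $w_0$ and $w_M$ to the middle nodes of $J_0$ and $J_M$, respectively.
\end{itemize}
So $G'[W]$ is a union of internally disjoint paths, one from $w_{j-1}$ to $w_j$ for each strand of clause $j$. The construction takes polynomial time. We show that $G'$ is facet preserving if and only if $\varphi$ is unsatisfiable.

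\medskip\noindent
\emph{Suppose that $G'$ is not facet preserving.} By Lemma~\ref{lem:system}, there are a proper facet $f$ and a nontrivial system whose zero set contains $R(f)$. Let $w=w_e$, and let $p$ be the middle node of $e$. If $c_{ww'}\ne0$, then $p\in L(w')$. At roots with $d_w\ne0$, equation \eqref{eq:E1} gives $d_{w'}=0$. At such roots $m_{w'}=\pm s_p$, with a sign that does not depend on the root. So \eqref{eq:E2} becomes
\[
d_w(\ell_w+\gamma_ws_p)=0\ \text{ on }R(f),\qquad\text{where }\gamma_w=\sum_{w'}\pm c_{ww'} .
\]
By Lemma~\ref{lem:product}(i), $\ell_w+\gamma_ws_p$ is a multiple of $m_w$. Hence $c\ne0$, since the system is nontrivial. Also $\gamma_w=0$ for $w\ne w_0,w_M$, since then $\ell_w$ does not involve $s_p$. So the edges with $c_{ww'}\ne0$ form a nonempty graph in which only $w_0$ and $w_M$ can have degree one. This graph is therefore the union of the paths of certain strands, which we call \emph{used}.

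Suppose that both strands of a conflicting pair $\kappa$ are used. Each contains a segment $u_\kappa,p,p',v_\kappa$, where $p,p'$ are private. By \eqref{eq:E1}, the product $d_{u_\kappa p'}\,d_{pv_\kappa}$ vanishes on $R(f)$. It has four terms. Three are on edges of $G$, one of them on $pp'$, and the fourth is on $u_\kappa v_\kappa$. The sum or the difference of the products from the two strands is therefore a nonzero member of $Q(G)$ that vanishes on $R(f)$. It has no constant term, so it is not a multiple of $f$. This is a contradiction.

Thus no two used strands conflict, and in particular each clause has at most one. Since none of $w_1,\dots,w_{M-1}$ has degree one, each clause has exactly one. So $\varphi$ is satisfiable.

\medskip\noindent
\emph{Suppose that $\varphi$ is satisfiable.} Choose one strand from each clause, with no two in conflict. Overlapping them in the triples gives a sequence $p_0,\dots,p_n$ of distinct nodes. Let $U$ be the set of these nodes. The edges of $G[U]$ are the pairs $p_ip_{i+1}$ and the pairs $e_i=p_{i-1}p_{i+1}$ $(1\le i\le n-1)$. Define a system with all signs $-1$ by
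\[
c_{w_{e_i}w_{e_{i+1}}}=(-1)^i,\qquad \ell_{w_{e_1}}=s_{p_1},\qquad \ell_{w_{e_{n-1}}}=(-1)^{n-1}s_{p_{n-1}},
\]
with all other entries zero. Equation \eqref{eq:E1} says that no two consecutive edges $e_i,e_{i+1}$ are both cut. This implies \eqref{eq:E2}, because if $e_i$ is cut then $m_{e_{i\pm1}}=s_{p_i}$ and the two terms in the bracket cancel. So the zero set $Z$ is given by $2(n-2)$ patterns.

We check that $Z$ spans $G[U]$. Identify $s$ with the set $S=\{v\in U\mid s_v=-1\}$. Split $U$ into two classes by the parity of the index. Then $Z$ contains every $S$ that contains all or none of one class. In particular it contains $\emptyset$ and all singletons, so no nonzero linear form vanishes on $Z$.

Let $q\in Q(G[U])$ vanish on $Z$. Since it vanishes at $\emptyset$ and the singletons, $q(S)$ is the sum of $4q_e$ over the edges $e$ inside $S$. Taking $S=e_i$ gives $q_{e_i}=0$. Taking $S$ to be $p_i$ together with the whole other class gives $q_{p_{i-1}p_i}+q_{p_ip_{i+1}}=0$, where the first term is absent for $i=0$. By induction on $i$, we get $q=0$.

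The system is therefore an obstruction on $U$. The graph $G$ contains $G[U]\vee\K_N$, and $|U|+2(n-2)\le3|V(H)|$. By Proposition~\ref{prop:fail}, $G'$ is not facet preserving.
\end{proof}

\begin{remark}
An unsatisfiable formula yields a facet preserving elimination that violates the clique condition, with $G$ as highly connected as we wish. So the word ``closed'' cannot be removed from Theorem~\ref{thm:converse}.
\end{remark}

\section{Concluding remarks}\label{sec:conclusion}

Theorems~\ref{thm:complete} and~\ref{thm:converse} answer the question of Avis, Imai and Ito for complete graphs and for closed eliminations of highly connected graphs. Theorem~\ref{thm:hard} rules out an efficiently checkable answer in general unless $\mathrm P=\mathrm{NP}$. We have not characterized the facet preserving closed eliminations of graphs of low connectivity, and we do not know the least possible value of $k_0$. It is also open whether the problem in Theorem~\ref{thm:hard} belongs to coNP.

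\end{document}
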